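\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{framed}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\di}{div}

\begin{document}
\title{A short proof of Brustad's superposition theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brustad's theorems on sums of \(p\)-superharmonic functions are given short,
self-contained proofs. Their deepest part rests on Segre's classification of
isoparametric hypersurfaces. We obtain that classification from a change of
variables and the second derivative test.
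\end{abstract}

\section{Introduction}

Let \(2\leq p\leq\infty\) and \(n\geq 2\). The \(p\)-Laplace operator is
\[
\Delta_p u := \di\big(|\nabla u|^{p-2}\nabla u\big)\quad(p<\infty),\qquad
\Delta_\infty u := \sum_{i,j=1}^n u_{x_i}u_{x_j}u_{x_ix_j},
\]
and its fundamental solution in \(\R^k\), \(k\geq1\), is
\[
w_{k,p}(x) :=
\begin{cases}
-\frac{p-1}{p-k}|x|^{\frac{p-k}{p-1}}, & k\neq p<\infty,\\
-\ln|x|, & p=k,\\
-|x|, & p=\infty.
\end{cases}
\]
For \(p>2\), a sum of supersolutions need not be a supersolution. Crandall and
Zhang \cite{CZ03} nevertheless found that positive combinations of translates
of \(w_{n,p}\) are \(p\)-superharmonic. Potentials were treated in
\cite{LM08}, and a concave term was admitted in \cite{Bru17a}. In
\cite{Bru17b}, Brustad traced the phenomenon to his \emph{Dominative
\(p\)-Laplace Operator}
\[
\D_p u := \Delta u + (p-2)\lambda_u\quad(p<\infty),\qquad
\D_\infty u := \lambda_u,
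\]
where \(\lambda_u\) is the largest eigenvalue of the Hessian matrix \(\cH u\).
The two theorems below are his main results, and we prove both in full.
Throughout, \(\Omega\subseteq\R^n\) is open.

\begin{theorem}[Brustad]\label{thm1}
Let \(2\leq p\leq\infty\).
\begin{enumerate}[(i)]
\item If \(u_1,\dots,u_N\in C^2(\Omega)\) satisfy \(\D_pu_i\leq0\), then
\(\Delta_p[u_1+\dots+u_N]\leq 0\).
\item For \(u\in C^2(\Omega)\), these four conditions are equivalent.
\begin{enumerate}[(a)]
\item \(\Delta_p[u+a^Tx]\leq0\) in \(\Omega\), for all \(a\in\R^n\).
\item \(\Delta_p[u+c\,w_{n,p}(\cdot-y)]\leq0\) in \(\Omega\setminus\{y\}\),
for all \(c\geq0\), \(y\in\R^n\).
\item \(\Delta_p[u+u\circ T]\leq0\) in \(\Omega\cap T^{-1}(\Omega)\), for all
isometries \(T\) of \(\R^n\).
\item \(\D_pu\leq0\) in \(\Omega\).
\end{enumerate}
When \(2<p<\infty\) and \(\Delta_pu=0\), they are also equivalent to:
\begin{enumerate}
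\item[(e)] Near each point of \(\Omega\), \(u\) agrees with a cylindrical
fundamental solution (Definition \ref{cyl}).
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}[Brustad]\label{thm2}
Let \(2\leq p\leq\infty\). If \(u_1,\dots,u_N\) are radial and
\(p\)-superharmonic in \(\R^n\), if \(y_1,\dots,y_N\in\R^n\), and if
\(K\colon\R^n\to\R\) is concave, then
\[
\sum_{i=1}^N u_i(x-y_i)+K(x)
\]
is \(p\)-superharmonic in \(\R^n\) (Definition \ref{visc}).
\end{theorem}

\begin{definition}\label{cyl}
A \textbf{cylindrical fundamental solution} is a function
\[
C_1w_{k,p}\big(Q^T(x-y)\big)+C_2,\qquad C_1\geq0,\quad C_2\in\R,\quad y\in\R^n,
\]
where \(1\leq k\leq n\) and the \(n\times k\) matrix \(Q\) satisfies
\(Q^TQ=I_k\). Its \textbf{axis} is the set where \(Q^T(x-y)=0\).
\end{definition}

The hard implication is (d)\(\Rightarrow\)(e). In \cite{Bru17b} it is reduced
to Segre's theorem \cite{Seg38}, which is quoted: the isoparametric
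hypersurfaces of \(\R^n\) are pieces of hyperplanes, spheres and round
cylinders. The standard proof of that theorem first establishes Cartan's
formula for the principal curvatures \cite{Car38} and then identifies a focal
submanifold; see \cite[Sections 2.3--2.5]{CR24}. Brustad later devoted a paper
\cite{Bru20} to an analytic proof, whose core is a long calculation with the
first and second derivatives of the eigenprojections of a Hessian.

We use neither Cartan's formula nor the Gauss and Codazzi equations, and we
never differentiate a principal direction. The following observation takes
their place.
\begin{framed}\noindent
Move the level sets along their normals past \emph{all} the focal points.
They become convex, and the second derivative test at a single point then
forces their nonzero principal curvatures to be equal.
\end{framed}
\noindent
This proves Segre's theorem in about a page (Theorem \ref{segre}). Apart from
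calculus and linear algebra, the only fact that the paper takes for granted is
the analyticity of harmonic functions.

The ingredients have a history. Parallel hypersurfaces are the classical tool
of the subject, and Step 1 in the proof of Theorem \ref{segre} is known
\cite{Car38}, \cite[Section 3]{Bru20}. Nomizu and Smyth \cite{NS69} showed, by
a formula of Simons' type, how the \emph{assumption} of nonnegative curvature
leads to spheres and cylinders. Applying the Laplacian to an extremal second
derivative is familiar from convexity theory, as in \cite{CF85}. Our
contribution, which we have not seen elsewhere, is to create the convexity by
crossing the focal points, so that this last device suffices.

The other parts are streamlined versions of the arguments in \cite{Bru17b}.
From there come the choice of the linear function in (a), the use of a distant
pole in (b), the harmonic potential of \(|\nabla u|^{p-2}\nabla u\), and the
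idea of touching a radial function from above by a fundamental solution. For
(c), a reflection in a point replaces Brustad's reflection in a line and
removes a distinction of cases.

\section{The Dominative Operator}

\subsection{Notation}

All vectors, gradients included, are columns. The Jacobian matrix of a vector
field \(V\) is \(DV\). For a fixed unit vector \(\xi\), we write
\(u_\xi=\xi^T\nabla u\) and \(u_{\xi\xi}=\xi^T\cH u\,\xi\), and we define the
linear operator
\[
L_\xi u :=
\begin{cases}
\Delta u+(p-2)u_{\xi\xi}, & p<\infty,\\
u_{\xi\xi}, & p=\infty.
\end{cases}
\]
Set \(\alpha:=p-2\) for finite \(p\), and \(\alpha:=2\) for \(p=\infty\).
We read \(0^0\) as \(1\).

\subsection{Basic properties}

For \(u\in C^2(\Omega)\), the Rayleigh principle and the chain rule give
\begin{align}
\D_pu &= \max_{|\xi|=1}L_\xi u,\label{max}\\
\Delta_pu &= |\nabla u|^\alpha L_\xi u
\qquad\text{at points where }\nabla u=\pm|\nabla u|\xi.\label{plap}
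\end{align}
The maximum is attained at any unit eigenvector belonging to \(\lambda_u\).
When \(p>2\), it is attained only there.

\begin{proposition}\label{basic}
For \(C^2\) functions the following hold pointwise.
\begin{enumerate}[(1)]
\item \(\D_pu\leq0\) implies \(\Delta_pu\leq0\).
\item \(\D_p[u+v]\leq\D_pu+\D_pv\), and \(\cH u\leq\cH v\) implies
\(\D_pu\leq\D_pv\).
\item \(\D_p[u\circ T]=(\D_pu)\circ T\) for every isometry \(T\).
\item \(\D_pu\geq0\) implies \(\lambda_u\geq0\), and \(\D_pu>0\) implies
\(\lambda_u>0\).
\item Off its axis, a cylindrical fundamental solution satisfies
\(\D_pu=0=\Delta_pu\).
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) are read off from \eqref{max} and \eqref{plap}. Part (3)
holds because an isometry conjugates the Hessian by an orthogonal matrix, and
(4) because \(\Delta u\leq n\lambda_u\).

For (5) it is enough to consider \(w(x):=w_{k,p}(Q^T(x-y))\). The matrix
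\(P:=QQ^T\) is an orthogonal projection of rank \(k\). Put
\[
R:=|P(x-y)|=|Q^T(x-y)|,\qquad \eta:=\nabla R=\frac{P(x-y)}{R},\qquad
\beta:=\frac{k-1}{p-1},
\]
with \(\beta:=0\) if \(p=\infty\). Since \(\cH R=(P-\eta\eta^T)/R\), we have
\begin{equation}\label{fund}
\nabla w=-R^{-\beta}\eta,\qquad
\cH w=R^{-\beta-1}\big((\beta+1)\eta\eta^T-P\big).
\end{equation}
The matrix in parentheses has the eigenvalue \(\beta\geq0\) in the direction
\(\eta\), the eigenvalue \(-1\) in \(k-1\) further directions, and the
eigenvalue \(0\) in the rest. Hence \(\D_pw=L_\eta w=0\) by the choice of
\(\beta\), and \(\Delta_pw=0\) by \eqref{plap}.
\end{proof}

\section{The proof of Theorem \ref{thm1}}

Part (i) follows from Proposition \ref{basic} (1) and (2). We turn to (ii).

\begin{proposition}\label{equiv}
Conditions (a), (b), (c) and (d) are equivalent.
\end{proposition}

\begin{proof}
By Proposition \ref{basic} (3) and (5), condition (d) makes each of the other
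three a special case of (i). For the converses, fix \(x_0\in\Omega\) and a
unit eigenvector \(\xi\) of \(\cH u(x_0)\) belonging to
\(\lambda:=\lambda_u(x_0)\).

\medskip\noindent
\underline{(a) \(\Rightarrow\) (d):}
With \(a:=\xi-\nabla u(x_0)\), formula \eqref{plap} gives
\[
0\geq\Delta_p[u+a^Tx](x_0)=L_\xi u(x_0)=\D_pu(x_0).
\]

\medskip\noindent
\underline{(b) \(\Rightarrow\) (a):}
For \(a=0\), take \(c=0\). Otherwise take \(y:=x_0+sa/|a|\) and
\(c:=|a|s^\beta\), where \(s>0\) and \(\beta\) corresponds to \(k=n\). By
\eqref{fund}, the function \(c\,w_{n,p}(\cdot-y)\) has gradient \(a\) and
Hessian \(O(1/s)\) at \(x_0\). As \(\Delta_p\) depends continuously on the
gradient and the Hessian, letting \(s\to\infty\) gives (a) at \(x_0\).

\medskip\noindent
\underline{(c) \(\Rightarrow\) (d):}
Suppose that \(\D_pu(x_0)>0\), so that \(\lambda>0\). For small
\(\epsilon>0\), let \(T(x):=2x_0-\epsilon\xi-x\) and \(v:=u+u\circ T\). As
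\(\epsilon\to0\),
\begin{align*}
\nabla v(x_0)&=\nabla u(x_0)-\nabla u(x_0-\epsilon\xi)
=\epsilon\lambda\xi+o(\epsilon),\\
\cH v(x_0)&=\cH u(x_0)+\cH u(x_0-\epsilon\xi)\to2\cH u(x_0).
\end{align*}
Thus \(\nabla v(x_0)\neq0\), its direction tends to \(\xi\), and
\(|\nabla v(x_0)|^{-\alpha}\Delta_pv(x_0)\) tends to
\(2L_\xi u(x_0)=2\D_pu(x_0)>0\). This contradicts (c).
\end{proof}

Condition (e) implies (d) by Proposition \ref{basic} (5), since an axis is
nowhere dense and \(\D_pu\) is continuous. An affine function is locally a
cylindrical fundamental solution with \(k=1\). The remaining implication
(d)\(\Rightarrow\)(e) is therefore contained in the next statement, which is
global and makes no assumption about critical points.

\begin{proposition}\label{rigid}
Let \(2<p<\infty\), let \(\Omega\) be connected, and let \(u\in C^2(\Omega)\)
satisfy \(\Delta_pu=0\) and \(\D_pu\leq0\). If \(u\) is not affine, then it is
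the restriction to \(\Omega\) of one cylindrical fundamental solution, with
\(k\geq2\) and with axis disjoint from \(\Omega\).
\end{proposition}

We first prove Segre's theorem, formulated for a signed distance function.

\begin{theorem}[Segre]\label{segre}
Let \(d\) be smooth near \(x_0\in\R^n\), with \(d(x_0)=0\), and assume that
\[
|\nabla d|=1\qquad\text{and}\qquad\Delta d=g(d)
\]
for some function \(g\). Then, near \(x_0\), either \(d\) is affine or
\[
|d(x)+r|=|P(x-y)|
\]
for a number \(r\neq0\), a point \(y\), and an orthogonal projection \(P\) of
rank \(k\geq2\).
\end{theorem}

\begin{proof}
Write \(\nu:=\nabla d\) and \(A:=\cH d\). Differentiating \(|\nu|^2=1\) gives
\(A\nu=0\). List the nonzero eigenvalues of \(A(x_0)\), with multiplicity, as
\[
\frac1{r_1},\dots,\frac1{r_m},\qquad r_1\leq\dots\leq r_m.
\]
The \(r_i\) may have either sign. Neighbourhoods will be shrunk as needed.

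\medskip\noindent
\textbf{Step 1: The eigenvalues.}
Since \(A\nu=0\), the field \(\nu\) is constant along its integral curves. So
for \(x\) near \(x_0\) and \(|t|\) small,
\[
\nu\big(x+t\nu(x)\big)=\nu(x),\qquad d\big(x+t\nu(x)\big)=d(x)+t.
\]
Differentiating the first identity in \(x\) gives
\(A(x+t\nu(x))=A(x)(I+tA(x))^{-1}\). The trace of this equation is
\[
g\big(d(x)+t\big)=\sum_\kappa\frac1{t+1/\kappa},
\]
where \(\kappa\) runs through the nonzero eigenvalues of \(A(x)\), with
multiplicity. The case \(x=x_0\) shows that \(g(t)=\sum_i(t+r_i)^{-1}\) for
small \(|t|\). The left-hand side is therefore \(\sum_i(t+d(x)+r_i)^{-1}\).
Two rational functions of \(t\) that agree on an interval have the same poles
and residues. Hence the nonzero eigenvalues of \(A(x)\) are exactly
\begin{equation}\label{eig}
\frac1{d(x)+r_i},\qquad i=1,\dots,m.
\end{equation}
If \(m=0\), then \(d\) is affine. From now on, \(m\geq1\).

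\medskip\noindent
\textbf{Step 2: Past the focal points.}
Put \(\tau:=1-r_1\), which need not be small, and
\[
\Phi(x):=x+\tau\nu(x),\qquad z_0:=\Phi(x_0).
\]
The eigenvalues of \(D\Phi=I+\tau A\) at \(x_0\) are \(1\) and
\((r_i+\tau)/r_i\). None is zero, as \(r_i+\tau\geq1\). Thus \(\Phi\) is a
local diffeomorphism, and
\[
\rho\circ\Phi:=d+1
\]
defines a new smooth function \(\rho>0\) near \(z_0\), with \(\rho(z_0)=1\).
Only the values of \(d\) near \(x_0\) enter this definition. By the chain
rule, \((I+\tau A)\big((\nabla\rho)\circ\Phi\big)=\nu=(I+\tau A)\nu\).
Cancelling the matrix, and then differentiating once more, we get
\[
(\nabla\rho)\circ\Phi=\nu,\qquad (\cH\rho)\circ\Phi=A(I+\tau A)^{-1}.
\]
So \(\nabla\rho\) is a unit null vector of \(\cH\rho\), and by \eqref{eig} the
nonzero eigenvalues of \(\cH\rho\) are
\[
\frac1{\rho+c_i},\qquad\text{where } c_i:=r_i-r_1\geq0.
\]

\medskip\noindent
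\textbf{Step 3: The second derivative test.}
Let \(f:=\rho^2/2\). Its Hessian
\[
\cH f=\nabla\rho\,\nabla\rho^T+\rho\,\cH\rho
\]
has the eigenvalue \(1\) in the direction \(\nabla\rho\), the \(m\)
eigenvalues \(\rho/(\rho+c_i)\), and otherwise zeros. Hence, near \(z_0\),
\[
\cH f\leq I\qquad\text{and}\qquad
\Delta f=G(\rho),\quad G(s):=1+\sum_{i=1}^m\frac{s}{s+c_i}.
\]
As \(c_1=0\), there is a unit vector \(e\) with \(\cH\rho(z_0)e=e\), and it is
orthogonal to \(\nabla\rho(z_0)\). At \(z_0\) we then have \(\rho_e=0\),
\(\rho_{ee}=1\) and \(f_{ee}=1\). So \(f_{ee}\) has a local maximum at
\(z_0\), and at that point
\[
0\geq\Delta(f_{ee})=(\Delta f)_{ee}=G''(1)\rho_e^2+G'(1)\rho_{ee}
=\sum_{i=1}^m\frac{c_i}{(1+c_i)^2}.
\]
Therefore every \(c_i\) is zero.

\medskip\noindent
\textbf{Step 4: Integration.}
At each point near \(z_0\), the matrix \(\cH f=(f_{ij})\) is now an orthogonal
projection of rank \(k:=m+1\). Its entries are harmonic, because
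\(\Delta f=k\), and their squares add up to \(k\). Bochner's argument applies:
\[
0=\tfrac12\Delta\sum_{i,j}f_{ij}^2=\sum_{i,j}|\nabla f_{ij}|^2.
\]
So \(\cH f\) is a constant projection \(P\), and \(P\nabla\rho=\nabla\rho\).
With \(y:=z_0-\nabla\rho(z_0)\), integration gives
\(\rho(z)\nabla\rho(z)=\nabla f(z)=P(z-y)\). For \(z=\Phi(x)\) this reads
\((d+1)\nu=P(x-y)+\tau\nu\), that is,
\[
(d+r_1)\nu=P(x-y).
\]
Taking lengths finishes the proof, with \(r=r_1\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let \(V:=|\nabla u|^{p-2}\nabla u\). Where \(\nabla u\neq0\), let
\(\nu:=\nabla u/|\nabla u|\). At such a point \(0=L_\nu u\leq\D_pu\leq0\).
Thus \(\D_pu=0\) and \(\nu\) attains the maximum in \eqref{max}, which means
that \(\cH u\,\nu=\lambda_u\nu\). Consequently both
\[
D\nu=\frac{\cH u-\lambda_u\nu\nu^T}{|\nabla u|}\qquad\text{and}\qquad
DV=|\nabla u|^{p-2}\big(\cH u+(p-2)\lambda_u\nu\nu^T\big)
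\]
are symmetric. The map \(q\mapsto|q|^{p-2}q\) is injective and \(C^1\), with
derivative zero at the origin. So \(V\in C^1(\Omega)\), and \(DV=0\) at the
critical points of \(u\). In all of \(\Omega\), then, \(DV\) is symmetric and
\(\di V=0\). Hence \(V\) is locally the gradient of a harmonic function, and
is real-analytic in \(\Omega\). As \(u\) is not affine, \(V\) is not constant
on any nonempty open set.

Fix \(x_0\) with \(V(x_0)\neq0\). Near \(x_0\) we have \(V=\nabla h\) with
\(h\) harmonic. The field \(\nu=V/|V|\) is smooth there and has a symmetric
Jacobian, so \(\nu=\nabla d\) for a smooth \(d\) with \(d(x_0)=0\). Since
\(\nabla h=|V|\nabla d\), taking \(d\) as one of the local coordinates shows
that \(h=F(d)\), with \(F\) smooth and \(F'>0\). Now
\[
0=\Delta h=F''(d)+F'(d)\Delta d,
\]
and Theorem \ref{segre} applies with \(g=-F''/F'\). If \(d\) were affine, then
\(F''=0\) and \(V\) would be constant near \(x_0\). So \(d\), and with it
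\(h\), is a smooth function of \(R:=|P(x-y)|>0\) near \(x_0\), where \(P\) has
rank \(k\geq2\). For a function of \(R\), Laplace's equation is
\((R^{k-1}h')'=0\). Therefore
\begin{equation}\label{flux}
V=-C\,R^{1-k}\nabla R
\end{equation}
near \(x_0\), for some constant \(C\neq0\).

The function \(R^{2k-2}|V|^2\) is analytic in \(\Omega\) and equals \(C^2\)
near \(x_0\), hence everywhere. So \(R>0\) in \(\Omega\). Both sides of
\eqref{flux} are then analytic in \(\Omega\), and \eqref{flux} holds
throughout. Define \(C_1\) by \(|C_1|^{p-2}C_1=C\), and write \(P=QQ^T\) with
\(Q^TQ=I_k\). Then \eqref{flux} says that \(\nabla u=-C_1R^{-\beta}\nabla R\),
where \(\beta=\frac{k-1}{p-1}>0\). By \eqref{fund},
\[
u=C_1w_{k,p}\big(Q^T(x-y)\big)+C_2\qquad\text{in }\Omega.
\]
Finally, \(\D_pu=0\) and Proposition \ref{basic} (4) give
\(0\leq\lambda_u=\nu^T\cH u\,\nu=C_1\beta R^{-\beta-1}\). Thus \(C_1\geq0\).
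\end{proof}

Theorem \ref{thm1} is proved.

\section{Viscosity supersolutions}

\subsection{Definition and touching from above}

We say that \(\phi\) \emph{touches \(u\) from below} at \(x_0\) if
\(\phi(x_0)=u(x_0)\) and \(\phi\leq u\) near \(x_0\). Touching from above is
defined with the opposite inequality. As in \cite{Bru17b},
\(p\)-superharmonicity is understood in the viscosity sense. For the
equivalence with the potential-theoretic notion, which we do not need, see
\cite{JLM01}.

\begin{definition}\label{visc}
A lower semicontinuous function \(u\colon\Omega\to(-\infty,\infty]\), finite
on a dense set, is \textbf{\(p\)-superharmonic} if \(\Delta_p\phi(x_0)\leq0\)
whenever a \(C^2\) function \(\phi\) touches \(u\) from below at a point
\(x_0\in\Omega\).
\end{definition}

One fact about radial functions is required. It is proved in Section
\ref{radial}.

\begin{proposition}\label{above}
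A radial \(p\)-superharmonic function \(u\) in \(\R^n\) is finite away from
the origin. At every point \(x_0\) where it is finite, it is touched from
above by a function \(v\) that is smooth near \(x_0\) and has
\(\D_pv(x_0)=0\).
\end{proposition}

\subsection{Superposition of radial functions}

\begin{proof}[Proof of Theorem \ref{thm2}]
Call the sum \(S\). It is lower semicontinuous, and it is finite except
possibly at \(y_1,\dots,y_N\). Let \(\phi\in C^2\) touch \(S\) from below at
\(x_0\). Every term of \(S\) is then finite at \(x_0\). Touch each
\(u_i(\cdot-y_i)\) from above at \(x_0\) by means of Proposition \ref{above},
and touch \(K\) from above by an affine function. Let \(v\) be the sum of
these \(N+1\) functions. Near \(x_0\) we have \(\phi\leq S\leq v\), with
equality at \(x_0\). Hence \(\cH\phi(x_0)\leq\cH v(x_0)\), and Proposition
\ref{basic} (2) gives
\[
\D_p\phi(x_0)\leq\D_pv(x_0)\leq0.
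\]
By Proposition \ref{basic} (1), \(\Delta_p\phi(x_0)\leq0\).
\end{proof}

\section{Radial supersolutions}\label{radial}

As in Hadamard's three circles theorem, the point is that a radial
supersolution is a concave function of the fundamental solution. Only an
elementary case of the comparison principle is involved, and we include its
standard proof.

\begin{lemma}\label{comp}
Let \(u\) be \(p\)-superharmonic in \(\R^n\), and let \(E\) be a nonempty
bounded open set. Let \(h\) be smooth near \(\overline E\), with
\(\Delta_ph=0\) and \(\nabla h\neq0\). Then
\[
\inf_E\,(u-Ch)\geq\inf_{\partial E}\,(u-Ch)\qquad\text{for every }C\geq0.
\]
\end{lemma}

\begin{proof}
For \(\epsilon>0\), put \(\phi:=Ch+\epsilon\exp h\). Its gradient is a
positive multiple of \(\xi:=\nabla h/|\nabla h|\). Since \(L_\xi h=0\),
\[
L_\xi\phi=(p-1)\,\epsilon\,|\nabla h|^2\exp h>0,
\]
where the factor \(p-1\) is omitted if \(p=\infty\). Thus \(\Delta_p\phi>0\).
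The function \(u-\phi\) attains a finite minimum on \(\overline E\), and by
Definition \ref{visc} it cannot do so in \(E\). Now let \(\epsilon\to0\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{above}]
Write \(u(x)=U(|x|)\) and \(w_{n,p}(x)=W(|x|)\). Lemma \ref{comp} on balls
centred at the origin, with \(h=x_1\) and \(C=0\), shows that \(U\) is
non-increasing on \([0,\infty)\). Since \(u\) is finite on a dense set, \(U\)
is finite on \((0,\infty)\). If \(x_0=0\), the constant \(v:=u(0)\) touches
\(u\) from above.

Let \(x_0\neq0\). As \(W\) is continuous and strictly decreasing,
\(\Psi:=U\circ W^{-1}\) is a non-decreasing function on the open interval
\(W((0,\infty))\). Given \(0<a<b\), let \(C\geq0\) be the slope of the chord
of \(\Psi\) over \([W(b),W(a)]\). Then \(u-Cw_{n,p}\) is constant on the
boundary of the annulus \(a<|x|<b\), and Lemma \ref{comp} with \(h=w_{n,p}\)
says that \(\Psi\) lies above the chord. So \(\Psi\) is concave. It has a
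supporting line \(s\mapsto C_1s+C_2\) at \(W(|x_0|)\), and \(C_1\geq0\) by
monotonicity. The function
\[
v:=C_1w_{n,p}+C_2
\]
touches \(u=\Psi\circ w_{n,p}\) from above at \(x_0\), and \(\D_pv(x_0)=0\) by
Proposition \ref{basic} (5).
\end{proof}

\end{document}
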